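# Exact dynamical exchange-correlation potential of a time-dependent two electron system at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze two Coulomb-interacting electrons in a parabolic trap of frequency $\omega_0$, in two or three dimensions, with the curvature modulated at frequency $\Omega$. We work to first order in the modulation and exactly in the interaction. Off resonance, the oscillating exchange-correlation field behaves at large distance as $\Lambda r^{\Omega/\omega_0-3}$, and we prove that $\Lambda\neq0$ at every coupling unless $\Omega=\omega_0$. For $\Omega>2\omega_0$ the corresponding potential is unbounded, and its leading term is entirely nonadiabatic. We also bound the dynamical potential uniformly in the coupling. It is at most of second order in the interaction for weak correlation. For strong correlation it tends, in trap units, to a nonzero parabola that we obtain in closed form.

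## I. INTRODUCTION

Time-dependent density functional theory reproduces the density of interacting electrons with a noninteracting Kohn-Sham (KS) system [1]. The exchange-correlation (xc) potential that achieves this depends on the history of the density. The best memory-free functional is the exact ground state potential evaluated on the instantaneous density. What it leaves out is called the *dynamical* part of $v_{xc}$.

D'Amico and Vignale (DV) [2] computed $v_{xc}$ numerically for two electrons in a modulated parabolic dot. They concluded that the field $\mathbf E_{xc}=-\nabla v_{xc}$ keeps its static tail $-1/r^2$. They argued that the dynamical part vanishes for both weak and strong correlation. At two intermediate couplings, using an approximate adiabatic potential, they found it to be zero within numerical error.

Later work has shown that memory can matter. It affects the correlation energy of the driven Hooke's atom [3], is needed for double excitations [4], and produces steps in $v_{xc}$ far from equilibrium [5]. Exact frequency-dependent kernels have been reconstructed numerically in one dimension [6], and analytically for a ring with uniform density and a smooth interaction [7,8]. On that ring, Cort *et al.* [8] found the first three orders of the strong coupling expansion to be adiabatic. Luo, Elliott and Maitra [9] found no steps in linear response for soft-Coulomb models. They observed that the first order correlation potential can become very large far from the system, but gave no law for this growth. To our knowledge, neither such a law nor a rigorous estimate of the dynamical part is available for the Coulomb problem. Refs. [10,11] give a recent review and recent work on the foundations.

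In this paper we solve these two problems for the DV model and its three-dimensional version, without numerical input. We prove that:

1. the first order xc field has a frequency-dependent power law tail with nonzero amplitude;
2. the exact adiabatic potential exists, and for $\Omega>2\omega_0$ it misses the leading tail;
3. the dynamical potential obeys a bound valid at all couplings and has an explicit nonzero strong correlation limit.

Section II solves the linear response problem. Section III constructs the xc field and its tail. Section IV treats the dynamical part, and Section V discusses the results. The technical proofs are in Appendices A–D.

## II. THE MODEL

We consider the singlet in $d=2$ or $3$ dimensions. In trap units ($\hbar=m^*=\omega_0=1$),

$$H(t)=\sum_{i=1}^2\Big[-\tfrac12\nabla_i^2+\tfrac12(1+\lambda\cos\nu t)\,r_i^2\Big]+\frac{\sqrt2\,\gamma}{r_{12}} .\tag{1}$$

Here $\nu=\Omega/\omega_0$, and $\gamma=(2\omega_0)^{-1/2}>0$ when $\omega_0$ is given in effective atomic units. **All results on the driven system concern the coefficient of $\lambda$.** This is the order at which DV tested approximate functionals and evaluated the dynamical part.

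The center of mass (CM) and relative motion (RM) coordinates are $\mathbf X=(\mathbf r_1+\mathbf r_2)/\sqrt2$ and $\mathbf x=(\mathbf r_1-\mathbf r_2)/\sqrt2$. We set $\mathbf R=(\mathbf r_1,\mathbf r_2)$ and $\kappa=(d-1)/2$.

For a radial function $c$ we write $\hat c=c(r_1)+c(r_2)$ and call $\hat c$ *one-body*. The perturbation is then $V=\hat v$, with $v=r^2/2$. The symbol $S^m$ denotes locally integrable functions that are smooth at large distance, with $j$-th derivatives $O(r^{m-j})$ for all $j\ge0$.

### A. Ground state

The ground state is $\Psi_0\propto e^{-R^2/2}\varphi(x)$, with energy $E_0=d+\alpha$ and $\alpha>0$. The function $b=\varphi'/\varphi$ satisfies

$$-\tfrac12(b'+b^2)-\kappa b/x+xb+\gamma/x=\alpha .\tag{2}$$

Closed solutions are known only at special couplings [12]. Appendix A proves that, at every coupling,

$$b(x)=\int_0^\infty e^{-xt}\beta(t)\,dt,\qquad \beta>0,\quad 0<-\beta'\le\gamma,\quad\beta(0)=\alpha,\quad b\le b_0\equiv\gamma/\kappa .\tag{3}$$

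For example, $\beta=e^{-\gamma t}$ when $d=2$ and $\omega_0=1$. Equation (3) implies

$$|b^{(j)}|\le \frac{\alpha\, j!}{x^{j+1}},\qquad |b'|\le \frac{b_0}{x},\qquad b=\frac\alpha x+S^{-2},\qquad\varphi\propto x^\alpha(1+S^{-1}).\tag{4}$$

Let $\langle\cdot\rangle$ be the average with weight $\mu=\Psi_0^2$. Excitations are described by

$$K=\Psi_0^{-1}(H_{\lambda=0}-E_0)\Psi_0=-\frac1{2\mu}\sum_i\nabla_i\cdot\mu\nabla_i=-\tfrac12\nabla^2+\mathbf R\cdot\nabla-b\,\partial_x .\tag{5}$$

We use only rotationally invariant functions and identify those that differ by a constant. The operator $K^{-1}$ acts after subtraction of the mean.

The radial eigenvalues of $K$ are $2,4,\dots$ in the CM channel and $s_1<s_2<\dots$ in the RM channel, with $s_1\ge1$ (Appendix A). A CM angular momentum $\ell$ costs at least $\ell$. Hence $K\ge1$. On exchange-symmetric functions $\ell$ is even, so $K\ge\min(2,s_1)$ there. We define

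$$\|f\|_+^2=\langle fKf\rangle=\tfrac12\langle|\nabla f|^2\rangle,\qquad \|f\|_-^2=\langle fK^{-1}f\rangle,$$

so that $\|f\|_-^2\le\mathrm{Var}f\le\|f\|_+^2$. The quantity $-\|\hat c\|_-^2$ is the second order energy shift produced by a static potential $c$.

### B. Solution of the driven problem

Throughout, $\nu>0$ is *nonresonant*: $\nu\ne2,s_1,s_2,\dots$. Substitution in the Schrödinger equation gives the periodic solution, up to a time-dependent phase:

$$\Psi=\Psi_0\big[1+\lambda(-Kw\cos\nu t+i\nu w\sin\nu t)+\dots\big],\qquad (K^2-\nu^2)w=V.\tag{6}$$

From (5), $KV=2V-d-xb$. Equation (2) and its derivative give $K(xb)=2\alpha-2xb-\gamma/x$. Together these yield the breathing mode identity $(K^2-4)V=\gamma/x$, modulo a constant. With $f_\pm=(K\mp\nu)^{-1}(1/x)$ we obtain

$$w=\frac V{4-\nu^2}+u(x),\qquad u=\frac{\gamma\,(f_+-f_-)}{2\nu(\nu^2-4)},\qquad Ku=\nu u+\frac{\gamma f_-}{\nu^2-4}.\tag{7}$$

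Appendix B proves that $f_\pm$ are locally Lipschitz, that $f_-\in S^0$, and that

$$f_+=A\,x^\nu+S^{\nu-1},\qquad A\neq0\quad\text{for all }\gamma>0\text{ and all nonresonant }\nu .\tag{8}$$

The power $x^\nu$ comes from a homogeneous solution whose coefficient is fixed by the cusp condition at $x=0$. It is absent from the asymptotic form of the wave function assumed in [2].

## III. CONSTRUCTION OF THE EXACT EXCHANGE-CORRELATION POTENTIAL

**Construction.** We use conditional averages, in the spirit of the conditional amplitude method [13]. Let $\rho$ be the ground state density, and let $\langle f\rangle_r$ be the average over $\mathbf r_2$ at fixed $\mathbf r_1=\mathbf r$. Define

$$D\mathbf g=-\frac{\nabla\cdot(\rho\mathbf g)}{2\rho},\qquad K_s=D\nabla,\qquad\boldsymbol\sigma=2\nabla_1\ln\varphi=\sqrt2\,b\,\hat{\mathbf x},$$

$$\mathbf C[f]=\langle f\boldsymbol\sigma\rangle_r-\langle f\rangle_r\langle\boldsymbol\sigma\rangle_r .$$

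The operator $K_s$ is the KS analog of $K$. Let $p_f$ be the radial function with $\nabla p_f=\langle\nabla_1f\rangle_r$. Differentiating the conditional average, and integrating (5) over $\mathbf r_2$, gives

$$\nabla\langle f\rangle_r=\nabla p_f+\mathbf C[f],\qquad \langle Kf\rangle_r=K_sp_f,\qquad K_s\langle f\rangle_r=\langle Kf\rangle_r+D\mathbf C[f].\tag{9}$$

From now on a common factor $\lambda\cos\nu t$ is omitted from first order densities, potentials and fields. By (6) and (9), the density response is $\rho_1=-2\rho K_sp_w$.

The doubly occupied KS orbital obeys (6) with $K$ replaced by $K_s$. It therefore reproduces $\rho_1$ in the potential

$$v_{s,1}=(K_s^2-\nu^2)p_w .\tag{10}$$

By (9), $K_s^2p_w=K_s\langle Kw\rangle_r=\langle V+\nu^2w\rangle_r+D\mathbf C[Kw]$. We subtract $v$ from (10) and take the gradient. This gives the exact formula

$$\mathbf E_{xc,1}=-\mathbf E_{H,1}-\mathbf C[V+\nu^2w]-\nabla D\mathbf C[Kw].\tag{11}$$

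**Large distance behavior.** Appendix C shows that $\mathbf C[V]\in S^{-3}$. It also shows that, for $F(x)\in S^m$ and $\mathbf g\in S^m$,

$$\mathbf C[F]=-\frac{\alpha}{r^2}\,\nabla F(r/\sqrt2)+S^{m-4},\qquad D\mathbf g=\mathbf r\cdot\mathbf g+S^{m-1}.\tag{12}$$

By (7) and (8), the leading term of $u(r/\sqrt2)$ is $u_0r^\nu$, where $u_0=2^{-\nu/2}\gamma A/[2\nu(\nu^2-4)]$. Moreover, $Kw-\nu u$ is a multiple of $V$ plus a function of $x$ in $S^0$.

The last two terms of (11) therefore contribute $\alpha\nu^3u_0r^{\nu-3}$ and $\alpha\nu^2(\nu-2)u_0r^{\nu-3}$. The Hartree field is $O(r^{-4})$, because $\rho_1$ is radial, rapidly decreasing and neutral. We have proved:

**Result 1.** *For every $\gamma>0$ and every nonresonant $\nu$, the radial xc field satisfies*

$$E_{xc,1}(r)=\Lambda\,r^{\nu-3}+O(r^{\nu-4}+r^{-3}),\qquad\Lambda=2^{-\nu/2}\,\alpha\gamma A\,\frac{\nu(\nu-1)}{\nu^2-4}.\tag{13}$$

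*The amplitude $\Lambda$ vanishes only at $\nu=1$.*

For $\nu>1$ this field decays more slowly than $1/r^2$, and for $\nu>3$ it grows. The frequencies used in [2], $\nu=3.2$ and $\nu\approx4.2$, correspond to the exponents $0.2$ and about $1.2$.

## IV. ADIABATIC AND DYNAMICAL PARTS

Following [2], let $v^{ad}$ be the static potential that produces $\rho_1$ in the interacting system:

$$\langle K^{-1}\hat v^{ad}\rangle_r=\langle Kw\rangle_r .$$

Its KS counterpart is $K_s^2p_w$. By (10), the dynamical part of $v_{xc,1}$ is

$$a\equiv v^{dy}_{xc,1}=v^{ad}-v-\nu^2p_w .\tag{14}$$

On exchange-symmetric functions, let $P$ and $\Pi$ be the orthogonal projections onto the closure of the one-body functions, in the norms $\|\cdot\|_+$ and $\|\cdot\|_-$ respectively. Explicitly, $Pf=\hat p_f$. We put

$$q=(1-P)w=(1-P)u .$$

Since $V=K^2w-\nu^2w$, the equation for $v^{ad}$ becomes

$$\langle K^{-1}(\hat a-\nu^2q)\rangle_r=0,\qquad\text{that is,}\qquad \hat a=\nu^2\,\Pi(1-P)w .\tag{15}$$

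The following statement is proved in Appendix C.

**Result 2.** *For every $\gamma>0$ and every nonresonant $\nu$, Eq. (15) has a continuous solution of polynomial growth, unique up to a constant. If $\nu>2$, then as $r\to\infty$*

$$a(r)=-\frac{\Lambda}{\nu-2}\,r^{\nu-2}\,[1+o(1)],\qquad \frac{v^{dy}_{xc,1}(r)}{v_{xc,1}(r)}\to1 .\tag{16}$$

In particular, the dynamical field is never identically zero for $\nu>2$.

The same holds for $\nu<\min(2,s_1)$. Indeed, if $a$ were constant, $K^{-1}q$ would be orthogonal to the one-body function $K^2w-\nu^2q=V+\nu^2\hat p_w$. This gives $\|q\|_+^2=\nu^2\|q\|_-^2$, and the gap of $K$ forces $q=0$. Then $u(x)$ would be one-body, so $\nabla_1\nabla_2u=0$ and $u$ would be constant. This contradicts $(K^2-\nu^2)u=\gamma/[(\nu^2-4)x]$.

We now estimate the size of $a$ where the electrons are actually found.

**Weak correlation.** The identity $\kappa/x=x-b-Kx$ and the value $\|x\|_+=1/\sqrt2$ give $\|1/x\|_-\le(\sqrt2+b_0)/\kappa$. By (7) and (15),

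$$\|\hat a\|_-\le\nu^2\|q\|_+,\qquad\|q\|_+\le\|u\|_+\le\frac{b_0(\sqrt2+b_0)}{|4-\nu^2|}\,\sup_n\frac{s_n}{|s_n^2-\nu^2|}.\tag{17}$$

The projection $\Pi$ supplies a second power of $\gamma$. To see this, note that $|\boldsymbol\sigma|\le\sqrt2b_0$, so

$$\tfrac12\langle|\mathbf C[f]|^2\rangle\le b_0^2\,\mathrm{Var}f .$$

Regard radial functions as functions of $\mathbf r_1$, and define $Tc=\langle c(r_2)\rangle_r$. Then $\|Tc\|_+\le b_0\|c\|_+$. Since $p_q$ is constant, we also have $\|\langle q\rangle_r\|_+\le b_0\|q\|_+$.

Let $z=K^{-1}q$. From $K_sp_z=\langle q\rangle_r$, the bound $K_s\ge1$, and (9), we get $\|\langle z\rangle_r\|_+\le2b_0\|q\|_+$.

For $b_0<1$ we can solve $(1+T)c=\langle z\rangle_r$. Then $z-\hat c$ has constant conditional average, so $\Pi q=\Pi K\hat c$. Consequently

$$\|\hat a\|_-\le\nu^2\|\hat c\|_+\le\nu^2\,\frac{2\sqrt2\,b_0}{1-b_0}\,\|q\|_+ .\tag{18}$$

Away from resonances, (17) and (18) give $\|\hat a\|_-=O(\gamma^2)$.

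**Strong correlation.** As $\gamma\to\infty$ the density concentrates on a shell of radius $r_c=\gamma^{1/3}/\sqrt2$ and width of order one. The RM frequencies tend to $s_n=n\sqrt3$. Appendix D proves:

**Result 3.** *Fix $\nu\notin\{2,\sqrt3,2\sqrt3,3\sqrt3,\dots\}$. As $\gamma\to\infty$, $\|\hat a-\hat a_\infty\|_-=O(\gamma^{-1/3})$, where*

$$a_\infty(r)=\frac{5\sqrt3-6}{13}\;\frac{\nu^4\,(r-r_c)^2}{(\nu^2-3)(\nu^2-4)(\nu^2-12)} .\tag{19}$$

*The error is locally uniform in $\nu$, and $\|\hat a_\infty\|_-$ has a positive limit.*

The three poles correspond to one RM vibration quantum, the CM breathing mode, and two RM quanta. The formula is the same for $d=2$ and $d=3$.

**Arbitrary coupling.** We use (18) for small $\gamma$, (17) for intermediate $\gamma$, and the bound $\|q\|_+=O(1)$ from Appendix D for large $\gamma$. This gives:

**Result 4.** *For any $\delta,\nu_{\max}>0$ there is a constant $C_0$, independent of $\gamma$, such that*

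$$\|\hat v^{dy}_{xc,1}\|_-\le C_0\,\nu^2\min(\gamma^2,1)\tag{20}$$

*whenever $\nu\le\nu_{\max}$ lies at distance at least $\delta$ from $2,s_1,s_2,\dots$.*

By Result 3, the right-hand side cannot be replaced by anything that tends to zero as $\gamma\to\infty$.

## V. DISCUSSION AND SUMMARY

The strong correlation argument of DV follows the classical position of the shell. It is correct at the order of the driving force, which on the shell is $r_c\propto\gamma^{1/3}$.

The *width* of the shell, however, receives contributions from two oscillators with different frequencies. A single orbital needs memory to imitate both, and (19) is the potential that does so. It is smaller than the drive only by a factor of order $\omega_0^{1/6}$.

This does not conflict with [8]. There the density and the driving frequency are held fixed while the vibration frequencies diverge. Here the drive and the vibrations have comparable frequencies.

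Standard approximations miss the tail (13). Exact exchange gives a first order field $O(r^{-4})$. The adiabatic local density approximation carries a positive power of $\rho$ and so decays as a Gaussian. Result 2 shows that for $\Omega>2\omega_0$ even the exact ground state functional misses it. The growth noticed numerically in [9] thus has a precise counterpart in the Coulomb problem.

The order of limits matters: (13) and (16) take $\lambda\to0$ before $r\to\infty$. Since $\rho_1/\rho$ grows as $r^\nu$, we expect linear response at fixed $\lambda$ to apply only for $\lambda r^\nu\ll1$, in line with [9]. We have not determined the tail beyond that region, nor treated more than two electrons.

In summary, away from resonances the dynamical part of this benchmark is bounded at every coupling, and it is small compared with the drive in both limits. Nevertheless it has a finite strong correlation limit, and above $2\omega_0$ it dominates the first order xc potential at large distance.

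## APPENDIX A: THE GROUND STATE

Let $*$ denote convolution on the half line. For $b$ of the form (3), Eq. (2) follows from

$$\beta'+\tfrac12t\beta=\tfrac12\beta*\beta+\kappa\,(1*\beta)-\gamma,\qquad\beta(0)=\alpha .\tag{A1}$$

We treat $\alpha>0$ as a shooting parameter. A local solution exists by contraction. Once it is known on $[0,\tau]$, the equation on $[\tau,2\tau]$ is linear. The solution is thus global, smooth, and continuous in $\alpha$.

For $j=-\beta'$ we have $j(0)=\gamma$ and

$$j=\gamma-\tfrac12\beta*\beta-\kappa\int_0^t[\beta(s)-\beta(t)]\,ds-(\kappa-\tfrac12)t\beta,\tag{A2}$$

$$j'=-\tfrac12tj+\tfrac12\beta*j-(\tfrac\alpha2+\kappa-\tfrac12)\beta,\qquad j''=-\tfrac12tj'+(\alpha+\kappa-1)j-\tfrac12j*j.\tag{A3}$$

Suppose the product $\beta j$ has a first zero $t_0$, and that $j(t_0)=0$. If also $j'(t_0)=0$, then $j''(t_0)<0$, which would make $j$ negative just before $t_0$. Hence $j'(t_0)<0$, and the first equation in (A3) gives $\beta(t_0)>0$.

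So exactly one of $\beta$ and $j$ vanishes at $t_0$, and it does so with nonzero slope. The two corresponding sets of $\alpha$ are open and disjoint. Both are nonempty:

- For small $\alpha$, (A2) gives $j\ge\gamma/2$ for $t\le\min(1,t_0)$, so $\beta$ vanishes first.
- For large $\alpha$, (A2) gives $j\le\gamma$ before $t_0$. Hence $\beta\ge\alpha/2$ and $j\le\gamma-t\alpha^2/8$ for $t\le\min(t_0,\alpha/2\gamma)$, so $j$ vanishes first.

By connectedness, some $\alpha$ lies in neither set. For this value $\beta$ and $j$ stay positive. Then (A2) yields $j\le\gamma$ and $t\beta^2\le2\gamma$. Letting $t\to\infty$ gives $\int_0^\infty\beta\le\gamma/\kappa$.

The Laplace transform $b$ is therefore bounded and solves (2). The function $\exp(-x^2/2+\int_0^xb)$ is a positive, Lipschitz, normalizable RM eigenfunction. It must be the ground state, which proves (3).

For the excitation energies, put

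$$y=x-b,\qquad W=y-\kappa/x,\qquad\varpi=x^{2\kappa}\varphi^2e^{-x^2}.$$

The radial RM operator is $-\frac12\partial_x^2+W\partial_x$. Differentiating its eigenvalue equation shows that the $s_n$ are the Dirichlet eigenvalues of

$$-\tfrac12\partial_x^2+\tfrac12(W^2+W'),\tag{A4}$$

with eigenfunctions $\sqrt\varpi f'$. Since $-\partial_x^2+W^2-W'\ge0$ and $W'\ge1$, we obtain $s_1\ge1$.

## APPENDIX B: THE RELATIVE MOTION RESPONSE

Since $\|1/x\|_-<\infty$, the functions $f_\pm$ exist and have finite energy. They satisfy

$$f_\pm'(x)=-\frac2{\varpi(x)}\int_0^x\varpi\,\Big(\frac1{x'}\pm\nu f_\pm\Big)dx' .$$

The Schwarz inequality gives $f_\pm'=O(x^{1-d/2})$ near the origin. Thus $f_\pm$ is bounded there, and the same formula then shows that $f_\pm'$ is bounded.

The maximum principle shows that $f_-$ is bounded on $x\ge1$. Integrating from infinity, with $x'=\sqrt{x^2+\tau}$, gives

$$f_-'(x)=\int_0^\infty e^{-\tau}\,\frac{x'^{2\kappa}\varphi^2(x')}{x^{2\kappa}\varphi^2(x)}\Big[\frac1{x'}-\nu f_-(x')\Big]\frac{d\tau}{x'} .$$

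Repeated differentiation and (4) give $f_-\in S^0$.

To prove (8), we construct a second solution of $(K-\nu)f=1/x$ on $x>0$, of the form

$$f_*(x)=-\int_0^\infty e^{-xt}\,G(t)\,\frac{dt}t .$$

By (3), it suffices that $G(0)=0$ and $G'+(\nu/t+t/2)G=1+(\kappa+\beta)*G$. Equivalently,

$$G(t)=t^{-\nu}e^{-t^2/4}\int_0^ts^\nu e^{s^2/4}\big[1+((\kappa+\beta)*G)(s)\big]ds .\tag{B1}$$

This Volterra equation has a positive kernel, because $\beta>0$. Its first iterate $G_0$ lies between two positive multiples of $t/(1+t^2)$, and its solution satisfies

$$G_0\le G\le G_0\Big[1+(\kappa+\alpha)\int_0^tG\Big].$$

The upper bound and Gronwall's inequality show that $G$ grows at most polynomially. Hence $f_*$ exists and lies in $S^{-1}$. The lower bound gives $\int_0^\infty G=\infty$, so $f_*'(x)\to\infty$ as $x\to0$.

Since $f_+'$ is bounded at the origin, $f_+-f_*$ is a *nonzero* solution of $(K-\nu)h=0$. The product $Y=\varphi h$ obeys

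$$-\tfrac12Y''-\kappa Y'/x+xY'+\gamma Y/x=(\alpha+\nu)Y .$$

By the theory of irregular singular points [14], this equation has one solution $x^{\alpha+\nu}(1+S^{-1})$ and an independent one that grows as $e^{x^2}$ times a power. Square integrability at infinity excludes the second. Therefore

$$f_+=f_*+Ah_\nu,\qquad h_\nu=x^\nu+S^{\nu-1},\qquad A\ne0 .$$

Explicitly, $A=-\lim_{x\to0}f_*'/h_\nu'$.

## APPENDIX C: CONDITIONAL AVERAGES AND THE ADIABATIC POTENTIAL

In this appendix $\gamma$ and $\nu$ are fixed, and $\lesssim$ means "at most a constant times".

**1. Expansions.** Let $\mathcal G$ be convolution with $\pi^{-d/2}e^{-r^2}$, and let $\Phi(\mathbf r)=\varphi^2(r/\sqrt2)$. Then

$$\rho\propto e^{-r^2}\mathcal G\Phi,\qquad\langle F(\mathbf r_1-\mathbf r_2)\rangle_r=\frac{\mathcal G(\Phi F)}{\mathcal G\Phi}.$$

For $F\in S^m$, Taylor's formula gives $\mathcal GF=F+\frac14\nabla^2F+S^{m-4}$. The compactly supported part of $F$ contributes only a rapidly decreasing smooth term.

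It follows that the conditional covariance of $F\in S^m$ and $F_1\in S^{m_1}$ is

$$\tfrac12\nabla F\cdot\nabla F_1+S^{m+m_1-4}.$$

Taking $F_1=\nabla\ln\Phi=2\alpha\mathbf r/r^2+S^{-2}$ gives the first formula in (12). The second follows from the expression for $\rho$.

Finally, $\mathbf C[V]=\frac12\nabla\langle r_2^2\rangle_r$ and $\langle r_2^2\rangle_r=d/2+\nabla^2\mathcal G\Phi/(4\mathcal G\Phi)$. Hence $\mathbf C[V]\in S^{-3}$.

**2. A bound on $D\mathbf C$.** Let $\mathbf S=\boldsymbol\sigma-\langle\boldsymbol\sigma\rangle_r$. Then $\mathbf C[z]=\langle z\mathbf S\rangle_r$ and

$$\nabla\cdot\mathbf C[z]=\langle\nabla_1z\cdot\mathbf S\rangle_r+\mathrm{Cov}_r\big(z,\ \nabla_1\cdot\boldsymbol\sigma+|\mathbf S|^2\big).\tag{C1}$$

By (4), the conditional density of $\mathbf r_2$ is $\lesssim(1+r_2)^{2\alpha}e^{-r_2^2}$, uniformly in $r$. Also,

$$|\mathbf S|\lesssim\frac{(1+r_2)^3}{(1+r)^{2}},\qquad|\nabla_1\cdot\boldsymbol\sigma|\lesssim\frac1{x(1+x)} .$$

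The last singularity is integrable. Thus, for any $k,l\ge0$,

$$|z|+|\nabla_1z|\lesssim(1+r_1)^k(1+r_2)^l\quad\Longrightarrow\quad|D\mathbf C[z]|\lesssim(1+r)^{k-1}.\tag{C2}$$

**3. A bound on $K^{-1}$.** For $k>0$ we claim that

$$|f|\le(1+R)^k\quad\Longrightarrow\quad|K^{-1}f|+|\nabla K^{-1}f|\lesssim(1+R)^k .\tag{C3}$$

Put $z=K^{-1}f$. The gap and local elliptic estimates bound $z$ on any fixed ball. Outside a large ball, $K(1+R)^k\ge\frac k2(1+R)^k$. The weak maximum principle then gives the bound on $z$.

For the gradient, write $K=K_0-b\partial_x$. In the sup norm with weight $(1+R)^{-k}$, Mehler's formula bounds $e^{-tK_0}$ by a constant and $\nabla e^{-tK_0}$ by a constant times $t^{-1/2}$. Therefore $\nabla(K_0+m)^{-1}$ has norm $O(m^{-1/2})$.

Since $b$ is bounded, for large $m$ the Neumann series in $b\partial_x$ solves

$$(K+m)\tilde z=f-\langle f\rangle+mz,$$

with $\tilde z$ and $\nabla\tilde z$ bounded in that norm. Uniqueness of finite energy solutions gives $\tilde z=z$, which proves (C3).

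**4. Existence.** Applying $K_s$ to (15) and using (9) gives, modulo constants,

$$(1+\mathcal M)a=\mathcal F,\qquad\mathcal Ma=Ta+D\mathbf C[K^{-1}\hat a],\qquad\mathcal F=\nu^2\big(\langle q\rangle_r+D\mathbf C[K^{-1}q]\big).\tag{C4}$$

Conversely, (C4) implies (15). Indeed, a finite energy function whose image under $K_s$ is constant is itself constant.

For $k>0$, let $B_k$ be the Banach space of continuous radial functions that are $O((1+r)^k)$, modulo constants. The function $Ta$ is bounded, so (C2) and (C3) give

$$|\mathcal Ma|\lesssim\|a\|_{B_k}\big[1+(1+r)^{k-1}\big].\tag{C5}$$

Take a bounded sequence $a_n$ in $B_k$. By local elliptic regularity, $K^{-1}\hat a_n$ has a subsequence converging locally in $C^1$. By (C1) and dominated convergence, $D\mathbf C[K^{-1}\hat a_n]$ then converges locally uniformly. The functions $Ta_n$ are locally equicontinuous. Together with (C5), this shows that $\mathcal M$ is compact on $B_k$.

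If $(1+\mathcal M)a=0$, then $\langle K^{-1}\hat a\rangle_r=0$. Hence $\|\hat a\|_-=0$ and $a$ is constant. By the Fredholm alternative, $1+\mathcal M$ is invertible on every $B_k$.

Since $|q|\lesssim(1+R)^\nu$, we have $\mathcal F\in B_\nu$. This proves existence and uniqueness.

**5. The tail for $\nu>2$.** Write $p=p_u$. This is a smooth function in $S^\nu$, and $q=u-\hat p$. Equations (9) and (12) give

$$\langle u\rangle_r-p=-\frac{\alpha\nu u_0}{\nu-2}\,r^{\nu-2}[1+o(1)],\qquad D\mathbf C[u]=-\alpha\nu u_0\,r^{\nu-2}[1+o(1)].\tag{C6}$$

By (7) and (9), $K_sp=\nu\langle u\rangle_r+O(1)$. With (12) and (C6), this implies $rp'-\nu p=O(r^{\nu-2})$.

The remaining terms in $K\hat p$ are $-\frac12\nabla^2\hat p$ and $-b\partial_x\hat p$. Both are $\lesssim(1+R)^{\nu-2}$. For the second, use $b\le\alpha/x$ and

$$|\nabla p(\mathbf r_1)-\nabla p(\mathbf r_2)|\lesssim x(1+R)^{\nu-2}.$$

Hence $e=Kq-\nu q$ satisfies $|e|\lesssim(1+R)^{\nu-2}$, and $K^{-1}q=(q-K^{-1}e)/\nu$.

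By (C2) and (C3), $D\mathbf C[K^{-1}e]=O(r^{\nu-3})$ and $D\mathbf C[p(r_2)]=O(1/r)$. In addition, $Tp$ is bounded. Therefore

$$\mathcal F=\nu^2(\langle u\rangle_r-p)+\nu D\mathbf C[u]+o(r^{\nu-2})=-\frac{\Lambda}{\nu-2}\,r^{\nu-2}[1+o(1)].$$

Thus $a\in B_{\nu-2}$, and (C5) gives $\mathcal Ma=o(r^{\nu-2})$. This proves the first statement in (16). The second follows by integrating (13).

## APPENDIX D: THE STRONG CORRELATION LIMIT

**1. Harmonic approximation.** The potential $U=x^2/2+\gamma/x$ has its minimum at $x_0=\gamma^{1/3}$, where $U''=3$. Put $\epsilon=1/x_0$ and $\xi=x-x_0$. In terms of $y=x-b$ and the RM energy $E=\alpha+d/2$, Eq. (2) reads

$$y'=y^2-2\kappa y/x+2(E-U).\tag{D1}$$

A cut-off Gaussian trial function gives $E\le U(x_0)+O(1)$, so $\alpha=O(x_0^2)$. By (3), $y'\ge1$ everywhere. By (4), for $x\ge x_0/2$,

$$y'=O(1),\qquad y''=O(\epsilon),\qquad y'''=O(\epsilon^2).$$

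At the unique zero $x_*$ of $y$, (D1) gives $U(x_*)<E$. Hence $x_*=x_0+O(1)$. The first and second derivatives of (D1) at $x_*$ then give $U'(x_*)=O(\epsilon)$ and $y'(x_*)^2=3+O(\epsilon)$. Consequently, for $x\ge x_0/2$,

$$y=\sqrt3\,\xi+O(\epsilon(1+\xi^2)),\qquad y'=\sqrt3+O(\epsilon(1+|\xi|)).\tag{D2}$$

The probability density of $x$ is bounded by a fixed multiple of $(x/x_0)^{2\kappa}e^{-(x-x_*)^2}$.

The potential in (A4) converges locally uniformly to $(3\xi^2+\sqrt3)/2$. Since $W'\ge1$, it is bounded below by a fixed confining parabola in $\xi$. The min-max principle gives $s_n\to n\sqrt3$, as in the usual harmonic approximation [15].

Let $\eta=\mathbf X\cdot\hat{\mathbf x}$ and $\zeta^2=X^2-\eta^2$. All functions of $\xi,\eta,\zeta$ below are multiplied by a smooth cutoff $\theta(x)$, equal to $0$ for $x<x_0/2$ and to $1$ for $x>3x_0/4$. The cutoff causes exponentially small errors.

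We write $\simeq$ for equality modulo constants, with error $O(\epsilon)$ in $\|\cdot\|_+$. From (5), (D2), and $\sqrt2\,r_{1,2}=x\pm\eta+O(X^2/x)$, with the corresponding expansion of the gradients,

$$K\xi^2\simeq2\sqrt3\,\xi^2,\qquad K\eta^2\simeq2\eta^2,\qquad K\zeta^2\simeq2\zeta^2,\qquad N\equiv\sum_i(r_i-r_c)^2\simeq\xi^2+\eta^2 .\tag{D3}$$

**2. The response.** Let $c_0=1/(3-\nu^2)$. The breathing mode identity gives, exactly,

$$w-c_0V=-c_0(K^2-\nu^2)^{-1}(X^2/2+U).$$

We have $\|U-\frac32\xi^2\|_-=O(\epsilon)$. To control the singular region, use the identity

$$\langle f(1-\theta)\kappa/x\rangle=\langle f(1-\theta)y\rangle-\tfrac12\langle\partial_x[f(1-\theta)]\rangle .$$

For $f$ of zero mean, the right-hand side is exponentially small compared with $\|f\|_+$.

On functions of $x$, the operator $(K^2-\nu^2)^{-1}$ maps $\|\cdot\|_-$ to $\|\cdot\|_+$ with norm $\sup_ns_n/|s_n^2-\nu^2|=O(1)$. Hence

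$$w-c_0V\simeq c_1\xi^2+c_2(\eta^2+\zeta^2),\qquad c_1=-\frac{3c_0}{2(12-\nu^2)},\quad c_2=-\frac{c_0}{2(4-\nu^2)} .$$

**3. The projection $P$.** Integration over $\mathbf r_2$ gives the exact identity $\langle\nabla_2\ln\Psi_0\rangle_r=0$. Here $2\nabla_2\ln\Psi_0=\sqrt2(y\hat{\mathbf x}-\mathbf X)$.

With errors $O(\epsilon)$ in $L^2(\mu)$, we have

$$\partial_{r_1}(\sqrt3\xi^2-\eta^2)=2\hat{\mathbf r}_1\cdot\nabla_2\ln\Psi_0,\qquad\partial_{r_1}\zeta^2=0 .$$

By Jensen's inequality, $P(\sqrt3\xi^2-\eta^2)\simeq0$ and $P\zeta^2\simeq0$. Since $V$ and $N$ are one-body,

$$q\simeq\frac{c_1-c_2}{1+\sqrt3}\,(\sqrt3\,\xi^2-\eta^2)+c_2\zeta^2 .\tag{D4}$$

In particular, $\|q\|_+=O(1)$.

**4. The projection $\Pi$.** For a symmetric matrix function $F(\mathbf x)$, even in $\mathbf x$, define

$$Z_F=\mu^{-1}\sum_{jk}\partial_{1j}\partial_{2k}(\mu F_{jk}).$$

This function has $\langle Z_F\rangle_r=0$ exactly, so $\Pi KZ_F=0$. The derivatives combine into $\frac12(\partial_{X_j}\partial_{X_k}-\partial_{x_j}\partial_{x_k})$. The choices $F=\theta\hat{\mathbf x}\hat{\mathbf x}$ and $F=\theta\mathbb 1$ give, by (D2),

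$$Z_F\simeq2(\eta^2-3\xi^2)\qquad\text{and}\qquad Z_F\simeq2(\eta^2+\zeta^2-3\xi^2).$$

By (D3), $\Pi$ therefore annihilates both $\zeta^2$ and $3\sqrt3\xi^2-\eta^2$, up to $O(\epsilon)$ in $\|\cdot\|_-$. It leaves $N$ unchanged.

We now insert in (D4) the two identities

$$\sqrt3\xi^2-\eta^2=\frac{(1+\sqrt3)(3\sqrt3\xi^2-\eta^2)-2\sqrt3\,(\xi^2+\eta^2)}{1+3\sqrt3},\qquad c_1-c_2=\frac{c_0\nu^2}{(4-\nu^2)(12-\nu^2)} .$$

Since $2\sqrt3/[(1+\sqrt3)(1+3\sqrt3)]=(5\sqrt3-6)/13$, the formula $\hat a=\nu^2\Pi q$ yields (19). Finally, (D2) and (D3) give $\|N\|_-^2\to\frac14(1+3^{-3/2})>0$.
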